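# Computing Transitive Closures of Tropical Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Difference bounds and octagonal relations can be iterated exactly in Presburger arithmetic. Both classes are convex, and unrestricted disjunctions of difference bounds simulate counter machines. We study *tropical* relations: the Boolean combinations of difference bounds that are closed under componentwise maximum. They capture all tropical (max-plus) polyhedra. We prove that the $n$-th power of a tropical relation is defined, uniformly in $n$, by a computable existential Presburger formula. The class is maximal. If any other Boolean combination of difference bounds is added, Presburger definability is lost and reachability in flat counter systems becomes undecidable.

## 1 Introduction

This paper gives an exact acceleration algorithm for a class of non-convex integer relations. A *difference bound* is an atom $v-w\le c$, where $v,w$ are primed or unprimed variables and $c\in\mathbb Z$. We call a relation *tropical* if it is a Boolean combination of difference bounds and is closed under componentwise maximum. The main examples are conjunctions of constraints
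$$v\le\max(w_1+c_1,\dots,w_r+c_r).$$
With $r=1$ these are the difference bounds (DB) relations. With $r>1$ they express disjunctive guards and branching updates, such as $y'=\max(x,y+1)$.

A *closed form* of a relation $R$ is a formula $\widehat R(n,\mathbf x,\mathbf x')$ that defines $R^n$ for every $n\ge1$. Quantifying over $n$ gives the transitive closure. Our main result is that every tropical relation has a computable closed form in existential Presburger arithmetic. For $N$ variables and constants bounded by $K\ge1$, it is computed in time $(2K)^{(cN)^N}\cdot\mathrm{poly}(|R|)$, where $c$ is an absolute constant. Consequently, reachability is decidable for flat counter systems with tropical loops. We also obtain closed forms for all deterministic loops built from $\min$, $\max$, negation and addition of constants, under any Presburger guard.

Algorithms for DB relations analyse shortest paths in the unfolded constraint graph. Under disjunction, this path problem becomes a two-player game on a strip, whose length $n$ and boundary values $\mathbf x,\mathbf x'$ are all parameters. Cycles on a path can then no longer be rearranged, because the opponent may deviate. We therefore study the greatest run between two given states, and prove that it consists of a bounded number of periodic pieces.

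**Overview.** Section 3 introduces *maximal runs* and shows that, sampled at a fixed rate, they make bounded steps. Section 4 treats two special cases: the variables stay close together, or they stay in two distant groups.

Section 5 reduces the general case to these two, by induction on $N$. The main tool is a maximum principle, which says that the fastest growth in a maximal run can always be traced to one of its ends.

Section 6 turns the resulting decomposition into a formula. Section 7 extends the result to min-max loops and to congruences. Section 8 proves that the class is maximal.

**Related work.** Comon and Jurski [12] proved that DB relations have Presburger definable transitive closures; see also [11]. The result was extended to octagons in [8] and explained by periodicity in [9]. Reachability for the corresponding flat systems is NP-complete [10], and Konečný [18] computes the closed forms in polynomial time. Affine maps that generate a finite monoid are another accelerable class [13]. None of these classes contains the update $y'=\max(x,y+1)$.

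Tropical polyhedra are used as an abstract domain in [4] and for timed automata in [20]. Their emptiness problem is equivalent to solving mean payoff games [3], and closure under maximum is a known tractability condition in difference logic [6]. Reachable sets of max-plus linear systems are computed step by step in [2,19]. Gaubert and Katz [14] describe the reachable spaces of unconstrained max-plus linear systems in Presburger arithmetic.

Closest in spirit are the belt theorem for one-counter nets [16,17] and its use for one-counter energy games [1]. These describe a game on a half-line with fixed boundary data. We need two boundaries, and bounds that are independent of their distance and of the data on them. Our maximum principle is analogous to the travel of black-white vectors in [17]. We also adapt two classical arguments, on words with few factors [22] and on sparse regular languages [23].

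## 2 Preliminary Definitions

We write $[\alpha,\beta]$ for an interval of integers; its *length* is $\beta-\alpha$. Vectors are compared and maximised componentwise, and $\|\cdot\|$ is the maximum norm. Adding an integer to a vector adds it to every entry. PA stands for Presburger arithmetic.

A *run* of $R\subseteq\mathbb Z^N\times\mathbb Z^N$ on a finite interval $I$ is a map $u:I\to\mathbb Z^N$ with $(u(t),u(t+1))\in R$ whenever $t,t+1\in I$. Its *ends* are its first and last vectors. A *position* is a pair $(i,t)$, and its *value* is $u_i(t)$. The *spread* at time $t$ is $\max_iu_i(t)-\min_iu_i(t)$.

The run has *period* $r\ge1$ on an interval $J$ if $u(t+r)-u(t)$ is the same vector for all $t$ with $t,t+r\in J$. This holds trivially if $J$ has length at most $r$. Multiples of periods are periods.

The run is *$(A,P)$-flat* on $J$ if $J$ can be partitioned into at most $A$ intervals, called *pieces*, on each of which it has a period at most $P$. We abbreviate $(B,B)$-flat to *$B$-flat*.

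## 3 Tropical Relations

**Definition 1 (Local sets).** Let $K\ge1$. Integer tuples $a,b$ have the same *$K$-type*, written $a\approx_Kb$, if for all $i,j$ the differences $a_i-a_j$ and $b_i-b_j$ are equal, or both greater than $K$, or both less than $-K$. A set of tuples is *$K$-local* if it is a union of $\approx_K$-classes.

A Boolean combination of difference bounds with $|c|\le K$ is $K$-local. Conversely, every local set is a Boolean combination of difference bounds. Local sets are invariant under adding an integer to a tuple.

**Definition 2 (Tropical relations).** A set of tuples, and in particular a relation, is *$K$-tropical* if it is $K$-local and closed under maximum.

Constant terms in a tropical polyhedron are expressed through an extra variable $o$ with $o'=o$, which is set to $0$ in the closed form. Relations closed under minimum reduce to tropical ones by negating all variables.

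A *gap* of a finite set $V\subseteq\mathbb Z$ is the difference of two consecutive elements. It is *large* if it exceeds $K$. A *respacing* of $V$ is an increasing map $V\to\mathbb Z$ that keeps large gaps large and leaves the other gaps unchanged. Respacing preserves $K$-types. Hence, applied to the values of a run of a $K$-local relation, it gives another run.

**Proposition 1 (Composition).** A composition of $m$ relations on $N$ variables that are $K$-local ($K$-tropical) is $K_m$-local ($K_m$-tropical), where $K_m=N(m+1)(K+1)$.

Distant groups of variables do not interact. Given a partition $X_1,\dots,X_r$ of the coordinates into *blocks*, call a tuple *separated* if, for each $k<r$, every entry in $X_{k+1}$ exceeds every entry in $X_k$ by more than $K$.

**Proposition 2 (Mixing).** Let $T$ be $K$-tropical and let $a$ be separated. If for every $k$ some separated tuple of $T$ agrees with $a$ on $X_k$, then $a\in T$.

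**Maximal runs.** The runs of a tropical relation on a given interval are closed under maximum and under adding an integer.

**Definition 3 (Maximal runs).** A run $u$ is *maximal* if $v\le u$ for every run $v$ on the same interval with the same ends.

**Proposition 3 (Comparison).** Let $u$ be a run of a tropical relation on $I$.

1. Let $u$ be maximal and let $v$ be a run on $J\subseteq I$ with $v\le u$ at both ends of $J$. Then $v\le u$ on $J$. In particular, $u$ is maximal on $J$.
2. $u$ is maximal if and only if there is no non-zero $e:I\to\{0,1\}^N$, vanishing at both ends of $I$, such that $u+e$ is a run.

A maximal run may make arbitrarily large steps, for instance if the relation swaps two variables. Sampling removes this effect.

**Lemma 1 (Bounded steps).** Let $h=4^N$, $p=h!$, $\nu=N(p+2h+1)$ and $L=\nu^2(K+1)$. If $u$ is a maximal run of a $K$-tropical relation on an interval containing $[t-h,t+p+h]$, then $\|u(t+p)-u(t)\|\le L$.

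It will therefore suffice to study the following runs.

**Definition 4 ($K$-runs).** A *$K$-run* is a maximal run $u$ of a $K$-tropical relation such that $\|u(t+1)-u(t)\|\le K$ for all $t$.

## 4 Flatness in Two Special Cases

If the spread is bounded, maximality can be checked by a finite automaton that reads the increments of the run. A maximal run is determined by its length and its ends, so any two cycles through one state of this automaton must commute. This forces flatness.

**Lemma 2 (Bounded spread).** A maximal run of a tropical relation whose spread never exceeds $C$ is $Q(C)$-flat, where $Q(C)=(2C+1)^N\cdot2^{2^{N+1}}$.

In the opposite case, the variables form two groups that stay apart.

**Definition 5 (Corridors).** A $K$-run has a *corridor* on $J$ if there is a non-empty proper subset $U$ of $\{1,\dots,N\}$ such that $u_i(t)-u_j(t)>3K$ for all $t\in J$, $i\in U$ and $j\notin U$.

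**Lemma 3 (Splitting).** Suppose that all $K$-runs with fewer than $N$ variables are $B$-flat. If a $K$-run with $N$ variables has a corridor on $J$, then it is $B^2$-flat on $J$.

## 5 Flatness of Maximal Runs

We now prove by induction on $N$ that all $K$-runs with at most $N$ variables are $B_N$-flat, where $B_N$ depends only on $N$ and $K$. For $N=1$, Lemma 2 gives $B_1=16$. The difficulty in the inductive step is that corridors might open and close unboundedly often, as when one variable bounces between two others.

Fix $N\ge2$ and a $K$-run $u$ on $[0,n]$, and put
$$P=B_{N-1}^2,\qquad A=(N+1)^2P,\qquad C=40(N+1)^4KP^3.$$
By Lemma 3, $u$ is $P$-flat on every interval on which it has a corridor.

### 5.1 A Maximum Principle

For $s\ge1$, let $D^s_i(t)=u_i(t+s)-u_i(t)$ and $M^s(t)=\max_iD^s_i(t)$.

Positions $(i,t)$ and $(j,t')$ are *adjacent* if $|t-t'|\le1$ and $|u_i(t)-u_j(t')|\le4NK$. An *$s$-chain* is a sequence of positions in which consecutive ones are adjacent and each $(i,t)$ satisfies $D_i^s(t)=M^s(t)$. It *crosses* $[t_1,t_2]$ if it starts at time $t_1$, ends at time $t_2$, and stays within this interval.

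**Lemma 4 (Maximum principle).** Let $J=[\alpha,\beta]\subseteq[0,n-s]$.

1. $M^s(t)\le\max(M^s(\alpha),M^s(\beta))$ for all $t\in J$.
2. If $M^s$ is constant on $J$, then $J$ can be partitioned into at most two intervals such that every subinterval of either one is crossed by an $s$-chain.

Both parts come from comparing $u$ with its own shift by $s$.

### 5.2 Uniform Intervals

Call $J\subseteq[0,n-P^2]$ *uniform* if $M^s$ has a constant value $d_s$ on $J$ for each $1\le s\le P^2$.

By Lemma 4(1), each set $\{t:M^s(t)\le d\}$ is an interval. So $M^s$ takes each value on at most two intervals. Its values are integers in $[-sK,sK]$, so it changes at most $4sK+1\le5KP^2$ times. Hence $[0,n-P^2]$ can be partitioned into at most $6KP^4$ uniform intervals.

Fix a uniform interval $J$. If its length is less than $P^3$, it is a single piece with period $P^3$. If the spread never exceeds $C$ on $J$, Lemma 2 applies. Until the end of Section 5.3, we assume that neither is the case.

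**Lemma 5 (Dominant slope).** There is $q\le P$ with $d_{qP}=P\cdot d_q$.

Put $s=qP$ and $\lambda=d_q/q$, so that $|\lambda|\le K$ and $d_s=\lambda s$. The *level* of a position $(i,t)$ is
$$w_i(t)=u_i(t)-\lambda t.$$
Write $\mathrm{top}(t)=\max_iw_i(t)$, $\mathrm{bot}(t)=\min_iw_i(t)$ and $\mu=2KP$. The definitions give three facts.

- **(W1)** $|w_i(t+1)-w_i(t)|\le2K$.
- **(W2)** $w_i(t+q)\le w_i(t)$ for $t\in J$. With (W1), this gives $w_i(t')\le w_i(t)+\mu$ for $t\le t'$ in $J$.
- **(W3)** Each position $(i,t)$ of an $s$-chain in $J$ satisfies $w_i(t+s)=w_i(t)$. Consecutive levels on the chain differ by at most $5NK$.

### 5.3 Wide Intervals

Let $g=\mu+3K$ and $G=(N+1)g$. An interval $J'\subseteq J$ is *wide* if there is $\theta$ such that $\mathrm{bot}(t)\le\theta$ and $\mathrm{top}(t)>\theta+G$ for all $t\in J'$.

By (W2), each variable passes through the band between $\theta$ and $\theta+G$ essentially once. A few corridors therefore cover a wide interval.

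**Lemma 6 (Wide intervals).** The run $u$ is $(A,P)$-flat on every wide interval.

On a periodic piece, an $s$-chain can use only variables of slope exactly $\lambda$, except near the end of the piece. Its level is therefore almost constant.

**Lemma 7 (Chains do not drift).** If $u$ is $(2A,P)$-flat on $J'\subseteq J$, then any two levels on an $s$-chain within $J'$ differ by at most $C/2$.

These two lemmas rule out bouncing. Let $[\alpha,\beta]$ be one of the parts of $J$ given by Lemma 4(2).

**Lemma 8 (Large spread).** If the spread at $t\in[\alpha,\beta]$ exceeds $C$, then $u$ is $(A,P)$-flat on $[\alpha,t]$ or on $[t,\beta]$.

*Proof.* Put $\theta^-=\mathrm{bot}(t)+\mu$ and $\theta^+=\mathrm{top}(t)-\mu-G-1$. We shall use
$$2\mu+2G+4K+1\le(10N+19)KP\le C/2.\tag{1}$$

By (W2), $\mathrm{bot}\le\theta^-$ on $[t,\beta]$. Let $t_2\in[t,\beta]$ be greatest such that $\mathrm{top}>\theta^-+G$ throughout $[t,t_2]$. It exists by (1), and $[t,t_2]$ is wide.

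Likewise, (W2) gives $\mathrm{top}>\theta^++G$ on $[\alpha,t]$. Let $t_1\in[\alpha,t]$ be least such that $\mathrm{bot}\le\theta^+$ throughout $[t_1,t]$. Then $[t_1,t]$ is wide.

By Lemma 6, it suffices to show that $t_1=\alpha$ or $t_2=\beta$. Otherwise, (W1) gives
$$\mathrm{bot}(t_1)>\theta^+-2K\qquad\text{and}\qquad\mathrm{top}(t_2)\le\theta^-+G+2K.$$
Some $s$-chain crosses $[t_1,t_2]$. Its first level exceeds its last level by more than
$$\mathrm{top}(t)-\mathrm{bot}(t)-(2\mu+2G+4K+1)>C/2.$$
But $u$ is $(2A,P)$-flat on $[t_1,t_2]$ by Lemma 6. This contradicts Lemma 7. ∎

### 5.4 Counting the Pieces

Let $t^-$ be the last time in $[\alpha,\beta]$ such that $u$ is $(A,P)$-flat on $[\alpha,t^-]$. Let $t^+$ be the first such that $u$ is $(A,P)$-flat on $[t^+,\beta]$. By Lemma 8, the spread is at most $C$ at all times $t$ with $t^-<t<t^+$. Lemma 2 applies to these times.

Write $Q=Q(C)$, and note that $Q\ge\max(2A,P^3)$. Then $u$ is $(2Q,Q)$-flat on $[\alpha,\beta]$. So in all cases it is $(4Q,Q)$-flat on each uniform interval. The times after $n-P^2$ form one further piece, with period $P^2$. We can therefore take
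$$B_N=25KP^4Q.$$
This gives $\log B_N\le O(N)\cdot(\log B_{N-1}+\log(NK))+2^{N+1}$, and solving the recurrence yields the following theorem.

**Theorem 1.** There is an absolute constant $c$ such that every $K$-run with $N$ variables is $B_N$-flat, with $B_N\le(2K)^{(cN)^N}$.

## 6 Closed Forms for Tropical Relations

Let $R$ be a Boolean combination of difference bounds, with constants at most $K$ in absolute value, that is closed under maximum. To ensure that maximal runs exist, we add a constant upper bound $z$:
$$T(\mathbf x,z,\mathbf x',z')\iff R(\mathbf x,\mathbf x')\wedge z'=z\wedge\bigwedge_i(x_i\le z\wedge x_i'\le z).$$
The relation $T$ is $K$-tropical, and $R^n(\mathbf x,\mathbf x')\iff\exists z\,.\,T^n(\mathbf x,z,\mathbf x',z)$.

The runs of $T$ with given length and ends are bounded above and closed under maximum. So if there is one, there is a maximal one. In this section, $K_m$, $h$, $p$ and $L$ are taken for $N+1$ variables.

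**Definition 6 (Strides).** A *stride* from $a$ to $b$ is given by $m\ge0$, $k\ge1$ and a vector $\delta$ such that
$$b=a+k\delta,\qquad(a,a+\delta)\in T^m,\qquad(a,a+\delta)\approx_{K_m}(b-\delta,b).$$
Its *length* is $mk$. It is *$Z$-bounded* if $m\le Z$, and moreover $k=1$ or $\|\delta\|\le Z$.

The difference of two entries of $(a+j\delta,\,a+(j+1)\delta)$ is an affine function of $j$. So all these pairs with $0\le j<k$ have the same $K_m$-type. By Proposition 1 they all belong to $T^m$, and hence $(a,b)\in T^{mk}$. Lemma 1 and Theorem 1 provide a converse.

**Lemma 9 (Decomposition).** There is a computable $Z\le(2K)^{(cN)^N}$, for an absolute constant $c$, such that every pair in $T^n$ is joined by at most $Z$ consecutive $Z$-bounded strides of total length $n$.

The $Z$-bounded strides of length $\ell$ are described by the following formula, in which $T^m$ is unfolded with existential quantifiers:
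$$\begin{aligned}\mathrm{Str}(\ell,\mathbf y,\mathbf y')\iff\bigvee_{m=0}^{Z}\Big[&\big(\ell=m\wedge T^m(\mathbf y,\mathbf y')\big)\ \vee\ \exists k\ge1\,\exists\delta\,.\ \ell=mk\wedge T^m(\mathbf y,\mathbf y+\delta)\\&\wedge(\mathbf y,\mathbf y+\delta)\approx_{K_m}(\mathbf y'-\delta,\mathbf y')\wedge\bigwedge_i\bigvee_{|d|\le Z}(\delta_i=d\wedge y_i'=y_i+dk)\Big].\end{aligned}$$
Here $m$ and $d$ are constants, so the formula is linear. Padding with strides of length $0$, we obtain
$$\widehat R(n,\mathbf x,\mathbf x')\iff\exists z,\mathbf y_0,\dots,\mathbf y_Z,\ell_1,\dots,\ell_Z\,.\ \mathbf y_0=(\mathbf x,z)\wedge\mathbf y_Z=(\mathbf x',z)\wedge n=\sum_{j=1}^Z\ell_j\wedge\bigwedge_{j=1}^Z\mathrm{Str}(\ell_j,\mathbf y_{j-1},\mathbf y_j).\tag{2}$$
This formula can be written down in time polynomial in $Z$ and $|R|$.

**Theorem 2.** Let $R$ be a tropical relation on $N$ variables with constants bounded by $K$. Then (2) is a closed form of $R$ in existential PA. It is computable in time $(2K)^{(cN)^N}\cdot\mathrm{poly}(|R|)$ for an absolute constant $c$.

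In particular, for fixed $N$ the running time is polynomial in $K$ and $|R|$. The decomposition also shows that a tropical loop, seen as a choice between DB transitions, is flattable in the sense of [5].

**Corollary 1.** Let a tropical relation $R$ be the union of DB relations $R_1,\dots,R_r$. Then $R^*$ is a finite union of relations $\pi_1^*\circ\dots\circ\pi_Z^*$, where each $\pi_j$ is a composition of at most $Z$ of the $R_i$.

A *flat counter system* has a control graph that is acyclic apart from at most one self-loop per location. Its other edges carry existential PA formulas. Reachability asks whether some execution leads from one given location to another.

**Corollary 2.** Reachability for flat counter systems in which each loop is tropical or octagonal is in 2-NEXPTIME. It is in NP if $N$ is fixed and the constants of the tropical loops are written in unary. It is PSPACE-hard already for one tropical loop.

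Thus the polynomial bound of [18] does not extend to tropical relations unless NP = PSPACE.

## 7 Min-Max Loops and Congruences

A *min-max term* is built from variables and integer constants by $\min$, $\max$, negation and addition of a constant. Such terms express, for example, absolute values and saturating counters. A loop that mixes these operations need not be tropical. However, its execution can be recovered from the greatest run of a tropical relation.

**Theorem 3.** Let $F:\mathbb Z^N\to\mathbb Z^N$ be given by min-max terms and let $\varphi$ be any PA formula. Then $\varphi(\mathbf x)\wedge\mathbf x'=F(\mathbf x)$ has a computable closed form in PA.

Periodicity constraints can be added as well, by a change of variables.

**Corollary 3.** Let $R$ be a Boolean combination of difference bounds and congruences $v\equiv c\pmod m$ that is closed under maximum. Then $R$ has a computable closed form in existential PA.

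## 8 Maximality of Tropical Relations

Fix a Boolean combination $\rho$ of difference bounds that is not closed under maximum. A *$\rho$-relation* is a conjunction of tropical constraints and copies of $\rho$ on arbitrary variables.

We may use existential quantifiers freely in such conjunctions. A quantified variable can be made an additional loop variable whose primed copy is unconstrained. The powers of the new relation then project onto those of the old one.

**Lemma 10 (Reflection).** The relation $\mathrm{Ref}(x,y,z)\iff\{x-y,\,z-y\}=\{-1,1\}$ is definable from $\rho$ and tropical constraints by conjunction and existential quantification.

Reflection permits the bouncing that Section 5 excludes. Consider a ball $x$ that moves between a floor $f$ and a ceiling $w$:
$$\begin{aligned}R_\rho\iff\exists e\,.\ &\mathrm{Ref}(x,x',y')\wedge\mathrm{Ref}(x',x,e)\wedge x\le\max(y,e,f)\\&\wedge f'\le f\wedge f'\le x-1\wedge x'\le w\wedge w\le w'\wedge w'\le\max(w,x+1).\end{aligned}$$
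The ball moves by $\pm1$ in each step. The variable $y$ equals $x+1$ after an upward move and $x-1$ after a downward move. Let $\sigma_k$ be the state $(f,x,y,w)=(-k,-k,-k-1,k+1)$.

**Lemma 11 (Counting bounces).** For $k\ge1$, we have $(\sigma_0,\sigma_k)\in R_\rho^n$ if and only if $n=2k^2+k$.

Adding a step counter to this loop makes squaring available, which gives the following theorem.

**Theorem 4.** Let $\rho$ be any Boolean combination of difference bounds that is not closed under maximum. Then some $\rho$-relation has a transitive closure that is not definable in PA. Moreover, reachability is undecidable for flat counter systems whose loops are $\rho$-relations.

For example, tropical and octagonal constraints cannot be mixed within one loop. With $x+y=0$ one can define $x\ge\min(y,z)$, which is not closed under maximum.

## 9 Conclusions

Exact acceleration extends from DB relations to all relations of difference logic that are closed under maximum, and this class cannot be enlarged within difference logic. Two questions remain open. The complexity of reachability with tropical loops lies between PSPACE and 2-NEXPTIME. Also, Theorem 4 does not classify the constraint languages that contain only some of the tropical constraints, such as difference bounds with disequalities.

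## A Remaining Proofs from Section 3

**Proof of Proposition 1.** Closure under maximum is clearly preserved by composition. For locality, take a sequence of $m+1$ vectors witnessing that $(a,b)$ is in the composition. Its set of values $V$ has at most $N(m+1)$ elements.

Let $(a',b')\approx_{K_m}(a,b)$. Mapping each entry of $(a,b)$ to the corresponding entry of $(a',b')$ is well defined and increasing. It suffices to extend this map to a respacing of $V$.

Let $v<\hat v$ be consecutive values among the entries of $(a,b)$. If $\hat v-v\le K_m$, their images have the same difference, and we keep all gaps between them. Otherwise, one of the gaps between them is large, and their images differ by more than $K_m$. Shrink all large gaps between them to $K+1$, which makes the total less than $K_m$. Then enlarge one of these gaps to reach the required total. Gaps outside the range of $(a,b)$ are kept. ∎

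**Proof of Proposition 2.** Adding non-decreasing amounts to the successive blocks of a separated tuple preserves its $K$-type. Let $a^k\in T$ be separated and agree with $a$ on $X_k$. Choose $H$ greater than every $\|a-a^k\|$.

Obtain $b^k$ from $a^k$ by adding $2kH$ on $X_k$, and $(2j-1)H$ on each $X_j$ with $j\ne k$. Then $b^k\in T$. The tuple $\max_kb^k\in T$ equals $a+2jH$ on each block $X_j$, so it has the same $K$-type as $a$. ∎

**Proof of Proposition 3.** (1) The map that equals $\max(u,v)$ on $J$ and $u$ elsewhere is a run with the same ends as $u$. Hence it is at most $u$.

(2) Such an $e$ contradicts maximality. Conversely, let $v$ be a run with the same ends as $u$, and suppose that $d=\max_{i,t}(v_i(t)-u_i(t))\ge1$. The run $\max(u,v-d+1)$ equals $u+e$, where $e$ is the indicator of the positions at which $v-u=d$. This $e$ is non-zero and vanishes at both ends. ∎

**Proof of Lemma 1.** Suppose that $|u_i(t+p)-u_i(t)|>L$. On $W=[t-h,t+p+h]$ the run takes at most $\nu$ values. Put $H=\nu(K+1)$. Then there is $\theta$ such that no value on $W$ lies strictly between $\theta$ and $\theta+H$, and exactly one of $u_i(t)$, $u_i(t+p)$ exceeds $\theta$.

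Let $U(\tau)=\{j:u_j(\tau)>\theta\}$. Consider the $h+1$ intervals $W_k=[t-h+k,\,t+p+k]$ for $0\le k\le h$. Each lies in $W$ and contains $[t,t+p]$. There are only $h$ pairs of subsets of $\{1,\dots,N\}$. So two intervals $W_k$ and $W_{k+d}$, with $1\le d\le h$, have the same set $U$ at their left ends and the same set $U$ at their right ends.

Consider the run $\tau\mapsto u(\tau+d)$ on $W_k$, and respace it as follows. Move its values above $\theta$ into $[\theta+1,\theta+H]$, by shrinking the large gaps between them to $K+1$. Move its other values down by a common amount, far below all values of $u$ on $W$.

The resulting run is at most $u$ at both ends of $W_k$, and hence on all of $W_k$ by Proposition 3(1). Therefore $U(\tau+d)\subseteq U(\tau)$ for $\tau\in W_k$. Exchanging the two intervals gives the opposite inclusion. Since $d$ divides $p$, we get $U(t+p)=U(t)$. But $i$ belongs to exactly one of these two sets, a contradiction. ∎

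## B Remaining Proofs from Section 4

**Proof of Lemma 2.** Let $u$ be a maximal run on $[\alpha,\beta]$. For each $t$, consider the maps $e:[\alpha,t]\to\{0,1\}^N$ such that $e(\alpha)=0$ and $u+e$ is a run on $[\alpha,t]$. Let $\Phi(t)$ be the set of pairs $(e(t),b)$ arising from them, where $b=0$ if $e$ is identically zero and $b=1$ otherwise.

The *state* at time $t$ is $\sigma(t)=(u(t)-u_1(t),\,\Phi(t))$. There are at most $Q(C)$ states. The relation is invariant under adding an integer, so $\sigma(t+1)$ is a function of $\sigma(t)$ and the increment $u(t+1)-u(t)$. By Proposition 3(2), a run is maximal exactly when its last set $\Phi$ does not contain $(0,1)$.

Form the graph whose vertices are the states of $u$, with an edge from $\sigma(t)$ to $\sigma(t+1)$ labelled by the increment. Take any walk from $\sigma(\alpha)$ to $\sigma(\beta)$ and add up its labels, starting from $u(\alpha)$. This gives a run whose states are the vertices of the walk. That run is therefore maximal.

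Suppose that some vertex has two outgoing edges within its strongly connected component. Their labels differ, and they extend to closed walks $X$ and $Y$. Inserting $XY$ or $YX$ into the walk of $u$ at this vertex gives two different maximal runs with the same length and ends. This is impossible.

So each component is a single vertex or a simple cycle. The times that $u$ spends in one component form an interval, on which its increments repeat with a period at most $Q(C)$. There are at most $Q(C)$ components. ∎

**Proof of Lemma 3.** Let $R$ be the relation and $U$ the set defining the corridor. Let $X_2$ consist of the primed and unprimed coordinates with index in $U$, and $X_1$ of the others. Let $S_k$ be the projection onto $X_k$ of the separated tuples of $R$.

The maximum of two separated tuples is separated, so $S_k$ is closed under maximum. It is also $K$-local. Indeed, one block of a separated tuple can be replaced by any tuple of the same $K$-type if the other block is moved far enough away, and this preserves the $K$-type of the whole tuple.

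In each step $(u(t),u(t+1))$ within $J$, the entries in $X_2$ exceed those in $X_1$ by more than $2K$. So on $J$, the two groups of variables form runs of $S_1$ and $S_2$.

Suppose that one of these runs is not maximal. By Proposition 3(2), it can be increased by a non-zero $0/1$-valued map that vanishes at both ends. Every step remains separated after this increase. By Proposition 2, combining the increased run with the other one gives a run of $R$. This contradicts the maximality of $u$ on $J$.

Both are therefore $K$-runs with fewer than $N$ variables, and so they are $B$-flat. The common refinement of their partitions has at most $2B-1\le B^2$ pieces. On each piece, the product of the two periods is a period of $u$. ∎

## C Remaining Proofs from Section 5

**Proof of Lemma 4.** (1) Let $d=\max(M^s(\alpha),M^s(\beta))$. The run $t\mapsto u(t+s)-d$ is at most $u$ at $\alpha$ and $\beta$. By Proposition 3(1), it is at most $u$ on $J$.

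(2) Let $d$ be the value of $M^s$ on $J$. Let $E$ be the set of positions $(i,t)$ with $t\in J$ and $D^s_i(t)=d$. It contains a position at every time in $J$. On $J$, the map
$$u+\mathbf 1_E=\max\big(u,\ u(\cdot+s)-d+1\big)$$
is a run. Let $E_0$ be a connected component of $E$ under adjacency. We claim that $u+\mathbf 1_{E_0}$ is also a run on $J$.

Fix a step from $t$ to $t+1$. Sort its $2N$ positions by their values in $u$, and cut them into blocks wherever consecutive values differ by more than $K+1$. Any two positions in one block are adjacent, since $(2N-1)(K+1)\le4NK$. So on each block, $\mathbf 1_{E_0}$ agrees with $\mathbf 1_E$ or with $0$. At this step, the tuples given by $u$, $u+\mathbf 1_E$ and $u+\mathbf 1_{E_0}$ are all separated. Proposition 2 proves the claim.

Since $u$ is maximal on $J$, every component of $E$ therefore contains a position at time $\alpha$ or $\beta$. Let $t_0$ be the last time reached by a component that meets time $\alpha$. Then an $s$-chain leads from time $\alpha$ to time $t_0$. If $t_0<\beta$, another leads from time $t_0+1$ to time $\beta$.

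Let $[t_1,t_2]$ lie in $[\alpha,t_0]$ or in $[t_0+1,\beta]$. On the corresponding chain, take the first visit to $t_2$ and the last visit to $t_1$ up to that point. The part between them crosses $[t_1,t_2]$. ∎

**Proof of Lemma 5.** At some time in $J$, two consecutive values differ by more than $C/N\ge2KP^3+3K$. Choose a subinterval of $J$ of length $P^3$ that contains this time. No variable moves by more than $KP^3$ on it, so $u$ has a corridor there and is $P$-flat.

One of the pieces has length at least $P^2$. Let $q\le P$ be its period and $t$ its first time. Then $D_i^{qP}(t)=P\cdot D_i^q(t)$ for every $i$, and so $d_{qP}=P\cdot d_q$. ∎

**Proof of Lemma 6.** Let $J'$ be wide, with witness $\theta$. Put $\theta_k=\theta+kg$ for $0\le k\le N+1$. For each $i$ and $k$, let $\tau_{ik}$ be the first time in $J'$ at which $w_i\le\theta_k$, or $\infty$ if there is none. Start a new interval at each finite $\tau_{ik}$. This partitions $J'$ into at most $N(N+2)+1=(N+1)^2$ intervals.

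Fix one of them, $J''$. Each $\tau_{ik}$ either comes after $J''$ or is at most the first time of $J''$. In the first case, $w_i>\theta_k$ throughout $J''$. In the second, $w_i\le\theta_k+\mu$ throughout $J''$ by (W2). For each $i$, the indices $k$ of the first kind form an initial segment $\{0,\dots,\kappa(i)-1\}$.

Choose $k\in\{1,\dots,N+1\}$ different from all $N$ numbers $\kappa(i)$. Throughout $J''$,
$$w_i>\theta_k\ \text{ if }\kappa(i)>k,\qquad w_i\le\theta_{k-1}+\mu=\theta_k-3K\ \text{ if }\kappa(i)<k.$$
Both cases occur, because $\mathrm{top}>\theta_{N+1}$ and $\mathrm{bot}\le\theta_0$. At equal times, differences of levels are differences of values. So $u$ has a corridor on $J''$ and is $P$-flat there. ∎

**Proof of Lemma 7.** Consider a piece $[t_1,t_2]$ with period $r\le P$, and a position $(i,t)$ of the chain with $t_1\le t\le t_2-s$. By (W2) and (W3),
$$w_i(t)\ge w_i(t+qr)\ge w_i(t+qP)=w_i(t).$$
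The difference $w_i(\tau+r)-w_i(\tau)$ is constant on the piece, and we have just shown that $q$ times this constant is zero. Hence $w_i$ takes at most $P$ values on the piece.

All other positions of the chain in this piece lie at its last $s\le P^2$ times. So the chain visits at most $NP+NP^2\le2NP^2$ distinct levels per piece, and at most $4ANP^2$ in total.

Consecutive levels on the chain differ by at most $5NK$, so the same bound holds for every gap in the set of visited levels. The range of this set is therefore at most $20AN^2KP^2\le C/2$. ∎

## D Remaining Proofs from Section 6

**Proof of Lemma 9.** Every pair in $T^m$ is joined by a stride with $k=1$. This settles the case $n<2h+p$.

Otherwise, take a maximal run $u$ on $[0,n]$ between the given ends. Let $r$ be greatest with $rp+2h\le n$, and put $\bar u(j)=u(h+jp)$ for $0\le j\le r$. The parts of $u$ before time $h$ and after time $h+rp$ are two strides with $k=1$ and $m<h+p$.

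The map $\bar u$ is a maximal run of $T^p$, since any run of $T^p$ with the same ends expands to a run of $T$. By Proposition 1 and Lemma 1, it is a $K'$-run for $K'=\max(K_p,L)$. By Theorem 1, it is $B$-flat, where $B$ is the bound for $K'$ and $N+1$ variables.

Consider a piece with period $q\le B$ and first vector $a$. It consists of complete periods, followed by fewer than $q$ steps. The complete periods are the pairs
$$(a+j\delta,\,a+(j+1)\delta)\in T^{pq},\qquad\text{where }\|\delta\|\le qK'.$$
Each of the $4(N+1)^2$ differences between their entries is affine in $j$. So their $K_{pq}$-type changes at most $4(N+1)^2(2K_{pq}+2)$ times. Each range of $j$ with constant type is one stride. The remaining steps, together with the step to the next piece if there is one, form one more stride with $k=1$ and $m\le pq$.

The number of strides and their bounds are thus polynomial in $N$, $p$, $K'$ and $B$. Since $\log K'=\log K+O(N4^N)$, the bound on $Z$ follows from Theorem 1 after enlarging $c$. ∎

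**Proof of Corollary 1.** Choose $K$ so that it bounds the constants of all $R_i$. Apply Lemma 9 and drop the variable $z$. In each stride, the first pair $(a,a+\delta)$ belongs to a composition $\pi$ of $m\le Z$ of the $R_i$. By Proposition 1, $\pi$ is $K_m$-local, so it contains all $k$ pairs of the stride. The stride therefore lies in $\pi^*$. Conversely, every relation of the stated form is contained in $R^*$. ∎

**Proof of Corollary 2.** Guess a path through the control graph, and which of its loops are taken at least once. Replace these loops by their closed forms. For tropical loops use Theorem 2. For octagonal loops use [18], which computes an existential closed form in polynomial time.

The resulting formula has doubly exponential size in general, and polynomial size under the stated restriction. Satisfiability of existential PA formulas is in NP [7]. This gives both upper bounds.

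For hardness, take a deterministic polynomial-space machine and an input. Encode configurations by bit vectors, with one bit signalling acceptance. Store each bit together with its complement, so that the successor function is computed by a monotone circuit of polynomial size.

Use one variable for each stored bit and each gate. For a gate $v$ with inputs $v_1,v_2$, impose $v\le\min(v_1,v_2)$ or $v\le\max(v_1,v_2)$, according to its kind. Bound each primed bit from above by the corresponding output gate. This loop is tropical.

Start with the bits of the initial configuration. The true computation is a run, and by monotonicity it bounds the stored bits of every run from above. So the acceptance bit can reach $1$ exactly when the machine accepts. ∎

## E Remaining Proofs from Section 7

**Proof of Theorem 3.** Introduce new variables standing for $-x_1,\dots,-x_N$ and for $0$. Push all negations in $F$ and $-F$ down to the variables. This gives a map $\bar F$ on $2N+1$ variables that uses only $\min$, $\max$ and addition of constants, and satisfies
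$$\bar F(\mathbf x,-\mathbf x,0)=(F(\mathbf x),-F(\mathbf x),0).$$

The relation $S(\mathbf v,\mathbf v')\iff\mathbf v'\le\bar F(\mathbf v)$ is a Boolean combination of difference bounds. Since $\bar F$ is monotone, $S$ is closed under maximum, and $S^n(\mathbf v,\mathbf v')\iff\mathbf v'\le\bar F^n(\mathbf v)$ for $n\ge1$.

So $\bar F^n(\mathbf v)$ is the greatest $\mathbf v'$ satisfying $\widehat S(n,\mathbf v,\mathbf v')$. By Theorem 2, the map $(n,\mathbf x)\mapsto F^n(\mathbf x)$ is effectively definable in PA. The closed form is
$$\mathbf x'=F^n(\mathbf x)\wedge\forall j\,.\,\big(0\le j<n\Rightarrow\varphi(F^j(\mathbf x))\big).\qquad∎$$

**Proof of Corollary 3.** We may assume that all congruences have the same modulus $m$. Replace each variable $x$ by the variables $y_j=\lfloor(x+j)/m\rfloor$ for $0\le j<m$. This encoding is existentially definable and commutes with maximum. It is a bijection onto the tuples with $y_0\le\dots\le y_{m-1}\le y_0+1$.

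The residue of $x$ modulo $m$ is the number of indices $j$ with $y_j>y_0$. Once all residues are fixed, each difference bound becomes a difference bound on the variables $y_0$. The encoded relation is therefore tropical, and Theorem 2 applies. ∎

## F Remaining Proofs from Section 8

**Proof of Lemma 10.** Take $a,b\in\rho$ with $\max(a,b)\notin\rho$. Let $Y$ be the set of tuples
$$(\mathbf v,p,q,r)=\max\big((a,1,0,0)+\alpha,\ (b,0,1,0)+\beta\big),\qquad\alpha,\beta\in\mathbb Z.$$
It is closed under maximum and under adding an integer. Up to adding an integer it is finite, because one argument dominates when $|\alpha-\beta|$ is large. So $Y$ is tropical.

If $\alpha=\beta$, then $\mathbf v\notin\rho$. If $\alpha>\beta$, then $(p,q)=(r+1,r)$, and taking $\beta$ small enough gives $\mathbf v=a+\alpha\in\rho$. The case $\alpha<\beta$ is symmetric. Hence the formula $X(r,p,q)\iff\exists\mathbf v\,.\,Y(\mathbf v,p,q,r)\wedge\rho(\mathbf v)$ says that $\{p-r,\,q-r\}=\{0,1\}$.

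Now $X(p-1,y,x)$ forces $x=y-1$ if $p=y$, and $x=y+1$ if $p=y+1$. Therefore
$$\mathrm{Ref}(x,y,z)\iff\exists p,q\,.\ X(y,p,q)\wedge X(p-1,y,x)\wedge X(q-1,y,z).$$
The terms $p-1$ and $q-1$ can be named by fresh variables using difference bounds. ∎

**Proof of Lemma 11.** From $\sigma_j$, let the ball rise from $-j$ to $j+1$ and then fall to $-j-1$. Lower the floor by one in the first upward step, and raise the ceiling by one in the first downward step. This is a run to $\sigma_{j+1}$ of length $4j+3$. Summing over $0\le j<k$ gives $2k^2+k$.

Conversely, take any run from $\sigma_0$ to $\sigma_k$. The constraints preserve $f\le x\le w$. We regard the ball as initially moving down, in accordance with the value of $y$. It also ends moving down, so it makes equally many upward and downward turns.

At an upward turn we have $y=e=x-1$. The constraint $x\le\max(y,e,f)$ then gives $x=f$, and so $f'\le f-1$. The floor never rises and falls by $k$ in total. Hence there are at most $k$ upward turns.

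The ceiling rises by at most one per step, and only when $x=w$. This does not happen at time $0$. At such a time the ball has come from below, and $x'\le w$ forces it down. The ceiling rises by $k$ in total, so there are at least $k$ downward turns.

There are thus exactly $k$ turns of each kind. The floor and the ceiling move by exactly one at the respective turns, and at no other time. So the $j$-th upward turn is at height $1-j$, and the $j$-th downward turn is at height $j$. The length of the run is $\sum_{j=1}^k\big((2j-1)+2j\big)=2k^2+k$. ∎

**Proof of Theorem 4.** Add a counter $t'=t+1$ to $R_\rho$. If the transitive closure of this relation were definable in PA, then by Lemma 11 so would be the set $\{2k^2+k:k\ge1\}$. But PA-definable subsets of $\mathbb N$ are ultimately periodic [15], and this set is not.

Now precede the loop by an edge that sets the state to $\sigma_0$ and the counter to $0$. Follow it by an edge that tests for $\sigma_k$, where $k\ge1$ is held in another variable. All other variables are preserved by constraints $v'=v$. This system computes $2k^2+k$, and hence $k^2$.

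Since $2k\ell=(k+\ell)^2-k^2-\ell^2$, a sequence of such loops can check any polynomial equation on guessed positive integers. Solvability of such equations is undecidable [21]. ∎
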